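\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Moments of $\zeta'/\zeta$ and essential simplicity]
{Moments of the logarithmic derivative of the Riemann zeta-function and essential simplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bailey, Bettin, Blower, Conrey, Prokhorov, Rubinstein and Snaith conjectured an asymptotic formula for the $2K$-th moment of $\zeta'/\zeta$ on the line $\Re s=\frac12+a/\log T$ as $a\to0^+$. Ge deduced it from the Riemann Hypothesis (RH) and a hypothesis on $2K$-tuples of zeros. We determine exactly when it holds. On RH alone, the predicted value is a lower bound, and is of the correct order, for every real $K>1/2$, and we obtain asymptotics for $0<K\le 1/2$. On RH, the formula for any one $K>1/2$ is equivalent to the essential simplicity of the zeros. Without RH, the conjecture is equivalent to essential simplicity together with a condition on the zeros off the critical line. On RH and the Pair Correlation Conjecture we find two further terms for every $K\ge1$.
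\end{abstract}

\maketitle

\section{Introduction}

The Riemann Hypothesis (RH) is assumed only where we say so. For real $K>0$, $0<a\le1$ and large $T$, put $L=\log T$ and
\[
\M_K(a,T)=\frac1{TL^{2K}}\int_T^{2T}\left|\frac{\zeta'}{\zeta}\left(\frac12+\frac aL+it\right)\right|^{2K}dt .
\]
Goldston, Gonek and Montgomery~\cite{GGM} related $\M_1$, on RH, to the pair correlation of zeros and to primes in short intervals. Explicit bounds for $\M_1$ are given in~\cite{CCCM}, and Farmer, Gonek, Lee and Lester~\cite{FGLL} related the higher moments to higher correlations. From a calculation with random unitary matrices, Bailey et al.~\cite{B+} conjectured that for every positive integer $K$
\begin{equation}\label{conj}
\lim_{a\to0^+}\lim_{T\to\infty}(2a)^{2K-1}\M_K(a,T)=\binom{2K-2}{K-1}.
\end{equation}
In this paper $g(a,T)=o(1)$ always means that $\lim_{a\to0^+}\limsup_{T\to\infty}|g(a,T)|=0$. We read~\eqref{conj} in this sense, so the existence of the inner limit for fixed $a$ is not part of the assertion.

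List the nontrivial zeros $\rho=\beta+i\gamma$ with multiplicity, and let $N$ be the number with $T<\gamma\le2T$. Let $\sum^*$ run over ordered pairs of different entries of the list with $T<\gamma,\gamma'\le 2T$, and set
\[
R(v,T)=\frac1N\sideset{}{^*}\sum_{|\gamma-\gamma'|\le v/L}1,
\qquad
W(a,T)=\frac1N\sideset{}{^*}\sum\frac{a^2}{a^2+(\gamma-\gamma')^2L^2}.
\]
The Essential Simplicity hypothesis is
\begin{equation}\tag{ES}
\lim_{v\to0^+}\limsup_{T\to\infty}R(v,T)=0 .
\end{equation}
A zero that is multiple or off the critical line shares its ordinate with another entry. Hence (ES) implies that almost all zeros are simple and on the line, as observed in~\cite{GLSS}.

On RH, the case $K=1$ of~\eqref{conj} is equivalent to (ES). Up to the way the limits are taken, this is in~\cite{GGM}. Ge~\cite{Ge} proved~\eqref{conj} for each positive integer $K$, assuming RH and an analogue (ES $2K$) of (ES) for $2K$-tuples of zeros. He later treated real $K>1/2$ for unitary matrices, and remarked that the ideas could be adapted to $\zeta$ under a tuple hypothesis~\cite[Remark 4]{Ge2}.

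Our main term is the moment that equally spaced zeros would produce,
\[
\Phi_K(a)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{d\theta}{|e^{a+i\theta}-1|^{2K}} .
\]
As $a\to0^+$ it is asymptotic to $\Gamma(2K-1)\Gamma(K)^{-2}(2a)^{1-2K}$ when $K>1/2$. Thus the statement
\begin{equation}\tag{C$_K$}
\M_K(a,T)=\Phi_K(a)+o(a^{1-2K})
\end{equation}
is the same as~\eqref{conj} for integers $K$, and it makes sense for all real $K>0$.

\begin{thm}\label{thm1}
Assume RH and fix a real $K>0$. Let $\kappa=K$ if $K\le1$, and fix any $\kappa\in(0,1)$ if $K>1$. Uniformly for $0<a\le1$ and large $T$,
\begin{equation}\label{uniform}
\M_K(a,T)=\Phi_K(a)\Big(1+O\big(L^{-\min(1,2K)}\big)\Big)+a^{1-2K}E,
\qquad 0\le E\ll W(a,T)^{\kappa}\ll1 .
\end{equation}
Moreover, \textup{(C$_K$)} holds if and only if \textup{(ES)} holds.
\end{thm}

So, with no hypothesis on gaps, RH gives the lower bound in~\eqref{conj} with the exact constant, and an upper bound of the conjectured order. Evaluating $\Phi_K$, we see that it also gives
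\[
\M_{1/2}(a,T)=\Big(\frac1\pi+O\Big(\frac1L\Big)\Big)\log\frac1a+O(1),
\qquad
\M_K(a,T)=\frac{\Gamma(1-2K)}{\Gamma(1-K)^2}+o(1)\quad(0<K<\tfrac12).
\]
The last constant is the one suggested by the Cauchy law of Aizenman and Warzel~\cite{AW}. Under (ES), the estimate~\eqref{uniform} is an asymptotic formula whenever $a=a(T)\to0$, however rapidly.

Next we remove RH. Let $d_\rho$ be $L$ times the distance from $\rho$ to the segment of integration $\{\frac12+a/L+it:T\le t\le2T\}$. Consider the condition that, for each positive integer $k$ and each fixed $a>0$ that is small enough in terms of $k$,
\begin{equation}\tag{Z}
\sum_{d_\rho\le1}d_\rho^{-k}\ll_{a,k}N\qquad(T\to\infty).
\end{equation}
This is trivial on RH, where $d_\rho\ge a$. More generally, it holds if for some $a_0>0$ the sequence $(\beta-\frac12)\log\gamma$, $\gamma>0$, has no limit point in $(0,a_0)$.

\begin{thm}\label{thm2}
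Unconditionally, the following are equivalent.
\begin{enumerate}
\item[(i)] The conjecture~\eqref{conj} holds for every positive integer $K$.
\item[(ii)] \textup{(C$_K$)} holds for every real $K>0$.
\item[(iii)] \textup{(ES)} and \textup{(Z)} hold.
\end{enumerate}
If \textup{(C$_K$)} holds for just two values of $K>1/2$, then \textup{(ES)} holds, and so almost all zeros are simple and on the critical line.
\end{thm}

Finally, we use Montgomery's Pair Correlation Conjecture~\cite{Mo} in the form
\begin{equation}\tag{PC}
\lim_{T\to\infty}R(v,T)=\int_{-v}^v\nu(u)\,du\quad(v>0),
\qquad \nu(u)=\frac1{2\pi}\bigg(1-\Big(\frac{\sin(u/2)}{u/2}\Big)^2\bigg).
\end{equation}

\begin{thm}\label{thm3}
Assume \textup{(PC)}, and assume RH or merely \textup{(Z)}. For every real $K\ge1$,
\[
\M_K(a,T)=\Phi_K(a)\Big(1+\frac{Ka^2}3+o(a^2)\Big).
\]
\end{thm}

For integers $K$, Parseval's identity and Euler's transformation of ${}_2F_1$ give
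\[
\Phi_K(a)=e^{-a}(2\sinh a)^{1-2K}\sum_{j=0}^{K-1}\binom{K-1}{j}^2e^{-2aj}.
\]
Theorem~\ref{thm3} then reads
\[
(2a)^{2K-1}\M_K(a,T)=\binom{2K-2}{K-1}\Big(1-Ka+\frac{K(3K^2-3K-2)}{3(2K-3)}a^2+o(a^2)\Big).
\]
For $K=1$ this agrees with the limit $(1-e^{-2a})/(4a^2)$ found in~\cite{GGM}. For larger $K$, the point is that no conjecture on higher correlations is needed.

We do not prove (ES), so the conjecture itself remains open. Theorems~\ref{thm1} and~\ref{thm2} show that this hypothesis cannot be weakened. In particular, any proof of the conjecture must show that $100\%$ of the zeros are simple. The best proportion that we know of on RH is about $71.27\%$~\cite{Xu}; see~\cite{AF} for unconditional results. (The announcement of a proof of RH is mentioned in~\cite[footnote 1]{Ye}. We have not seen that proof and do not use it.)

The method is to wrap the ordinates around a circle. The amounts by which the resulting moments exceed $\Phi_K$ turn out to be the moments of a single bounded nonnegative function, so each of them controls all the others. The representation comes from Jensen's formula, in the manner of Littlewood and Stanton~\cite{St}. That equally spaced points are extremal for means of this kind is the theme of Chui's conjecture, which was studied in~\cite{ABF} and proved, with $L^p$ extensions, by Bezrukov~\cite{Be}. We claim no novelty for that inequality. Lemma~\ref{local} is an unconditional substitute for the formula of Selberg and Radziwi{\l}{\l}~\cite{Ra} used in~\cite{Ge}. The separation of the zeros into isolated ones and clusters in the last two sections is adapted from~\cite{Ge}.

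Section~\ref{sec2} derives the theorems from five propositions, and each later section proves one of them.

\section{Propositions and Proofs of the Theorems}\label{sec2}

Implied constants may depend on the exponents, but not on $a$ or $T$ unless this is indicated. We rescale by
\[
\ell=\frac{2\pi N}T=L+O(1),\qquad \alpha=\frac{a\ell}L,\qquad z_\rho=\ell(\rho-\tfrac12)=b_\rho+ix_\rho,\qquad J=[2\pi N,4\pi N].
\]
For $y\in J$ write $z=\alpha+iy$ and
\[
F(y)=\frac1\ell\,\frac{\zeta'}{\zeta}\Big(\frac12+\frac z\ell\Big),\qquad \|g\|_p^p=\frac1{2\pi N}\int_J|g(y)|^p\,dy .
\]
With $p=2K$ we then have $\M_K=(\ell/L)^p\|F\|_p^p$. Put $\phi_p=\Phi_{p/2}$. Since $|e^{a+i\theta}-1|\asymp a+|\theta|$ for $|\theta|\le\pi$,
\begin{equation}\label{phi}
\phi_p(a)\asymp\int_0^1\frac{d\theta}{(a+\theta)^p}\gg1+a^{1-p},\qquad \phi_p(\alpha)=\phi_p(a)\big(1+O(1/L)\big).
\end{equation}
For $p>1$ we have $\phi_p(a)\sim c_pa^{1-p}/(2\pi)$ as $a\to0^+$, where $c_p=\int_{\mathbb R}(1+v^2)^{-p/2}dv$.

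Let $x_1\le\dots\le x_N$ be the numbers $x_\rho$ with $T<\gamma\le2T$, and extend the sequence to $j\in\mathbb Z$ by $x_{j+N}=x_j+2\pi N$. Our model for $F$ is
\begin{equation}\label{deff}
f(z)=\frac1N\sum_{j=1}^N\frac1{e^{(z-ix_j)/N}-1}=-\frac12+\sum_{j\in\mathbb Z}\frac1{z-ix_j}.
\end{equation}
Conditionally convergent sums and integrals are always taken symmetrically. Inside a norm, $f$ means $f(\alpha+iy)$. Set
\[
m_p=\|f\|_p^p,\qquad P=\frac1N\sum_{j=1}^N\ \sum_{k\in\mathbb Z,\,k\ne j}\frac{4\alpha^2}{4\alpha^2+(x_k-x_j)^2}.
\]

\begin{prop}\label{propD}
There is a measurable function $D:\mathbb C\to[0,\alpha]$, of bounded support and independent of $p$, such that for all $p>0$
\begin{equation}\label{excess}
m_p=\phi_p(\alpha)+\frac{p^2}{2\pi}\alpha^{1-p}\E(p),\qquad\text{where}\quad \E(p)=\alpha^{p-1}\int_{\mathbb C}|w|^{p-2}D(w)\,dA(w).
\end{equation}
Moreover, $\E(2)=\frac\pi4(1+P-\alpha\coth\alpha)$.
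\end{prop}

\begin{prop}\label{propU}
Unconditionally, $m_p\ll\alpha^{1-p}$ for $p>1$, and
\[
W(a,T)\ll P\ll W(a,T)+T^{-1/2}.
\]
\end{prop}

\begin{prop}\label{propA}
Let $p>0$.
\begin{enumerate}
\item[(a)] On RH, $\|F-f\|_p^p\ll L^{-p}\phi_p(a)$.
\item[(b)] Under \textup{(ES)} and \textup{(Z)}, $\lim_{T\to\infty}\|F-f\|_p=0$ for each sufficiently small fixed $a>0$.
\end{enumerate}
\end{prop}

\begin{prop}\label{propN}
The following hold unconditionally.
\begin{enumerate}
\item[(a)] If \textup{(C$_K$)} holds for all positive integers $K$, then \textup{(Z)} holds.
\item[(b)] If \textup{(C$_K$)} holds for two values of $K>1/2$, then \textup{(ES)} holds.
\end{enumerate}
\end{prop}

\begin{prop}\label{propP}
Under \textup{(PC)}, $\E(p)=\big(c_p/(6p)+o(1)\big)\alpha^2$ for every real $p\ge2$.
\end{prop}

We first draw some unconditional consequences of Propositions~\ref{propD} and~\ref{propU}. Let $0<p\le2$, and split the integral in~\eqref{excess} at $|w|=\lambda/\alpha$. Since $0\le D\le\alpha$, we get $\E(p)\le2\pi\lambda^p/p+\lambda^{p-2}\E(2)$ for every $\lambda>0$. Optimizing $\lambda$ gives $\E(p)\ll\E(2)^{p/2}$. Together with Proposition~\ref{propU}, this shows that $\E(p)\ll1$ for every $p>0$. In particular $W\ll P\ll1$.

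By H\"older's inequality,
\begin{equation}\label{convex}
\E\big(\tau p'+(1-\tau)p''\big)\le\E(p')^\tau\,\E(p'')^{1-\tau}\ll\E(p')^\tau\qquad(p',p''>0,\ 0<\tau<1).
\end{equation}
When $K>1$ we take $p'=2$ and $\tau=\kappa$ here. As $\E(2)\le\pi P/4$, we obtain for every $K>0$
\begin{equation}\label{Ebound}
0\le\E(2K)\ll W(a,T)^\kappa+T^{-\kappa/2}.
\end{equation}
Inequality~\eqref{convex} also shows that if $\E(p)=o(1)$ for one $p>0$, then the same holds for all $p>0$. For $p=2$ this is equivalent to $W=o(1)$. That in turn is equivalent to (ES), because $W\ll1$ and
\[
\tfrac12R(a,T)\le W(a,T)\le R(v,T)+2(a/v)^2\,W(v,T)\qquad(0<v\le1).
\]
Thus, for each $p>0$,
\begin{equation}\label{equiv}
\E(p)=o(1)\iff\text{(ES)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By~\eqref{phi} and~\eqref{excess}, $m_p\ll\phi_p(a)$. Apply Proposition~\ref{propA}(a), with Minkowski's inequality if $p>1$ and the subadditivity of $|\cdot|^p$ if $p\le1$. This gives
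\[
\M_K=m_p+O\big(L^{-\min(1,p)}\phi_p(a)\big).
\]
Now~\eqref{uniform} follows from~\eqref{excess} and~\eqref{Ebound}, since~\eqref{phi} allows us to absorb $a^{1-p}T^{-\kappa/2}$ into the $O$-term. For fixed $a$ the $O$-term tends to zero as $T\to\infty$. So (C$_K$) is equivalent to $\E(p)=o(1)$, and~\eqref{equiv} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm2} and~\ref{thm3}]
Under (ES) and (Z), Proposition~\ref{propA}(b) shows that $\M_K-m_p\to0$ as $T\to\infty$, for each small fixed $a$. Hence (iii) implies (ii), by~\eqref{excess} and~\eqref{equiv}. Clearly (ii) implies (i), and Proposition~\ref{propN} gives the rest of Theorem~\ref{thm2}.

Since (PC) implies (ES), we again have $\M_K-m_p\to0$ in Theorem~\ref{thm3}. By~\eqref{excess} and Proposition~\ref{propP}, $m_p=\phi_p(\alpha)\big(1+p\alpha^2/6+o(\alpha^2)\big)$, as required.
\end{proof}

\section{Proof of Proposition~\ref{propD}}

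For $\xi\in\mathbb C$, Jensen's formula gives
\[
|\xi|^p=p^2\int_0^\infty\log^+\frac{|\xi|}r\;r^{p-1}dr=\frac{p^2}{2\pi}\int_0^\infty\bigg(\int_0^{2\pi}\log\Big|1-\frac\xi{re^{i\theta}}\Big|\,d\theta\bigg)r^{p-1}dr .
\]
Taking $\xi=f(\alpha+iy)$ and averaging over $y$, we obtain
\begin{equation}\label{mpU}
m_p=\frac{p^2}{2\pi}\int_0^\infty\bigg(\int_0^{2\pi}U(re^{i\theta})\,d\theta\bigg)r^{p-1}dr,\qquad
U(w)=\frac1{2\pi N}\int_J\log\Big|1-\frac{f(z)}w\Big|\,dy .
\end{equation}

Put $u=e^{-z/N}$, $e_j=e^{ix_j/N}$ and $Q(u)=\prod_{j=1}^N(1-e_ju)$. Then
\[
f=\frac1N\sum_{j=1}^N\frac{e_ju}{1-e_ju}=-\frac{uQ'(u)}{NQ(u)}.
\]
This rational function of $u$ has real part greater than $-1/2$ for $|u|<1$, and less than $-1/2$ for $|u|>1$. For $w\ne0,-1$ we factor
\[
\Big(1-\frac fw\Big)Q(u)=Q(u)+\frac{uQ'(u)}{Nw}=\prod_{j=1}^N(1-\lambda_ju),
\]
and we put $\mu_j=N\log|\lambda_j|$. Comparing leading coefficients, and applying Jensen's formula on $|u|=e^{-\alpha/N}$, we find that
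\[
\frac1N\sum_{j=1}^N\mu_j=\log\Big|1+\frac1w\Big|=:g(w),\qquad U(w)=\frac1N\sum_{j=1}^N(\mu_j-\alpha)^+ .
\]
At any root $u=1/\lambda_j$ off the unit circle we have $f=w$. Hence all the $\mu_j$ are nonnegative if $\Re w\ge-1/2$, and all are nonpositive if $\Re w\le-1/2$. This and the convexity of $x^+$ give
\[
(g(w)-\alpha)^+\le U(w)\le g(w)^+ .
\]
So $D=U-(g-\alpha)^+$ takes values in $[0,\alpha]$; we set $D(0)=D(-1)=0$. Both $U$ and $D$ vanish for large $|w|$.

The same calculation for the function $1/(e^z-1)$, which is the case of a single point per period, shows that~\eqref{mpU} holds with $\phi_p(\alpha)$ and $(g-\alpha)^+$ in place of $m_p$ and $U$. Subtracting gives~\eqref{excess}.

Finally, by Parseval's identity and~\eqref{deff},
\[
m_2=\frac1{N^2}\sum_{n\ge1}e^{-2\alpha n/N}\Big|\sum_{j=1}^Ne_j^n\Big|^2=\frac1N\sum_{j=1}^N\Re f(2\alpha+ix_j)=\frac{1+P}{2\alpha}-\frac12 .
\]
Since $\phi_2(\alpha)=\frac12\coth\alpha-\frac12$, the formula for $\E(2)$ follows. \qed

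\section{Proof of Proposition~\ref{propU}}

We use two unconditional results. The first is the Riemann--von Mangoldt formula~\cite[Chapter IX]{Ti} for the number $N_\zeta(t)$ of zeros with $0<\gamma\le t$:
\begin{equation}\label{RvM}
N_\zeta(t)=\frac t{2\pi}\log\frac t{2\pi e}+S(t)+O(1),\qquad S(t)\ll\log t\qquad(t\ge2).
\end{equation}
The second is due to Fujii~\cite{Fu} (see also Tsang~\cite{Ts}). For each positive integer $k$,
\begin{equation}\label{Fujii}
\int_T^{2T}|S(t+h)-S(t)|^{2k}dt\ll_k T\log^k(2+hL)\qquad(0<h\le1).
\end{equation}

\begin{lem}\label{major}
There is a function $\Omega\ge1$ on $\mathbb R$, of period $2\pi N$ and independent of $a$, with the following properties.
\begin{enumerate}
\item[(i)] $\Omega(y')\ll\Omega(y)\ll L$ whenever $|y-y'|\le3$. The interval $[y-3,y+3]$ contains $O(\Omega(y))$ of the $x_j$. If $\dist(y,J)\le1$, it also contains $O(\Omega(y))$ of the $x_\rho$.
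\item[(ii)] For $0\le u\le2$,
\[
\sum_{|x_j-y|>1}\frac1{(y-x_j)^2}\ll\Omega(y),\qquad\sum_{|x_j-y|>1}\frac1{u+i(y-x_j)}\ll\Omega(y).
\]
\item[(iii)] For every fixed $k>0$, $\|\Omega\|_k\ll1$ and $\sum_{j=1}^N\Omega(x_j)^k\ll N$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $n(x)=\max\{j:x_j\le x\}$. The function $\psi(x)=n(x)-x/(2\pi)$ has period $2\pi N$. An interval of length $h$ in $[T,2T]$ contains $h\ell/(2\pi)+O(L+h)$ ordinates, by~\eqref{RvM}. Hence
\begin{equation}\label{psi}
\psi(y+v)-\psi(y)\ll L+\min(|v|/\ell,\,T)\qquad(y,v\in\mathbb R).
\end{equation}
Define
\[
\Omega(y)=1+\frac L{1+\dist(y,2\pi N\mathbb Z)}+\int_{\mathbb R}\frac{|\psi(y+v)-\psi(y)|}{1+v^2}\,dv .
\]
By~\eqref{psi} we have $\Omega\ll L$, and the range $|v|>\ell$ contributes $O(1)$ to the integral.

The number of $x_j$ in $[y-3,y+3]$ is at most $\int_3^4(n(y+v)-n(y-v))\,dv\ll\Omega(y)$. Therefore $\psi(y')-\psi(y)\ll\Omega(y)$, and so $\Omega(y')\ll\Omega(y)$, when $|y-y'|\le3$. The $x_\rho$ and the $x_j$ agree in the interior of $J$. Near the ends of $J$ there are $O(L)$ of the $x_\rho$, and the second term of $\Omega$ accounts for them. This proves (i).

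For (ii), write the sums as integrals against $dx/(2\pi)+d(\psi(x)-\psi(y))$. The first part contributes $O(1)$, and the second contributes $O(\Omega(y))$ after an integration by parts.

For (iii), let $0<v\le\ell$. If $T\le t\le2T-1$, then
\[
\psi(\ell t+v)-\psi(\ell t)=S(t+v/\ell)-S(t)+O(1).
\]
Using~\eqref{Fujii} for these $t$ and~\eqref{psi} for the others, we get $\|\psi(\cdot+v)-\psi\|_k\ll\sqrt{\log(2+v)}$. By periodicity the same bound holds for the shift $-v$. Minkowski's inequality now gives $\|\Omega\|_k\ll1$ for $k\ge2$, and hence for all $k$. Lastly, by (i),
\[
\sum_{j=1}^N\Omega(x_j)^k\ll\sum_{j=1}^N\int_{x_j}^{x_j+1}\Omega(y)^k\,dy\ll\int_J\Omega(y)^{k+1}dy\ll N.\qedhere
\]
\end{proof}

By~\eqref{deff} and Lemma~\ref{major}(ii),
\begin{equation}\label{floc}
f(z)=\sum_{|x_j-y|\le1}\frac1{z-ix_j}+O(\Omega(y)).
\end{equation}
For $p>1$, H\"older's inequality and Lemma~\ref{major}(i) then give
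\begin{equation}\label{fpoint}
|f(z)|^p\ll\Omega(y)^p+\sum_{|x_j-y|\le1}\frac{\Omega(x_j)^{p-1}}{|z-ix_j|^p}.
\end{equation}
Integrating over a period and using Lemma~\ref{major}(iii), we obtain $m_p\ll\alpha^{1-p}$.

The terms of $P$ with $1\le k\le N$ have sum $\asymp W(a,T)$. Among the other pairs $(j,k)$, there are $O(L^2\min(n,T))$ with $n-1\le|x_k-x_j|/\ell<n$, for each integer $n\ge1$. Each of these contributes $O(n^{-2}/N)$, so their total is $O(L^3/N)=O(T^{-1/2})$. \qed

\section{Proof of Proposition~\ref{propA}}

Let $t=y/\ell$, $w=z/\ell=a/L+it$ and $d=\min(t-T,2T-t)$. Extend $N_\zeta$ to an odd function, and put $\Delta(u)=N_\zeta(u)-N_\zeta(T)-n(\ell u)$. The Hadamard product and Stirling's formula give
\[
F(y)=-\frac12+\sum_\rho\frac1{z-z_\rho}+O(1/L).
\]
Hence $F=f+h_1+h_2$, where
\[
h_1(y)=\frac1\ell\int_{\mathbb R}\frac{d\Delta(u)}{w-iu}+O\Big(\frac1L\Big),\qquad
h_2(y)=\sum_\rho\Big(\frac1{z-z_\rho}-\frac1{z-ix_\rho}\Big).
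\]

We bound $h_1$ unconditionally. The function $\Delta$ vanishes on $[T,2T]$. By~\eqref{RvM} and~\eqref{psi},
\begin{align*}
\Delta(u)&\ll L+\dist(u,[T,2T])&&(|u|\le3T),\\
\Delta(u)&=\frac u{2\pi}\Big(\log\frac{|u|}{2\pi e}-\ell\Big)+O(T+\log|u|)&&(|u|>3T).
\end{align*}
Integrate by parts. The main term in the second line is odd, so the boundary terms at $\pm\infty$ cancel. For the same reason, and because $(w-iu)^{-2}-(w+iu)^{-2}\ll T/u^3$ for $u>3T$, the range $|u|>3T$ contributes $O(1)$ to $\int\Delta(u)(w-iu)^{-2}du$. Therefore
\[
h_1(y)\ll\frac1L+\frac1L\int_0^{4T}\frac{L+h}{(a/L+d+h)^2}\,dh\ll\frac1{a/L+d}+\frac1L\log\frac Td .
\]
Treat the ranges $d\le1/L$, $1/L<d\le\sqrt T$ and $d>\sqrt T$ separately, and use~\eqref{phi}. This gives, for every $p>0$,
\begin{equation}\label{h1}
\|h_1\|_p^p\ll\frac{L^{p-1}}T\phi_p(a)+\frac{L^p}{\sqrt T}+T^{-p/2}+L^{-p}\ll L^{-p}\phi_p(a).
\end{equation}
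On RH we have $h_2=0$, and (a) follows.

For (b) we may suppose that $p\ge2$ is an integer. Let $h_0$ be the part of $h_2$ with $|x_\rho-y|\le1$. Then
\[
h_2(y)-h_0(y)\ll\sum_\rho\frac{|b_\rho|}{1+(y-x_\rho)^2}
\ll\Omega(y)\bigg(\sum_{T<\gamma\le2T}\frac{|b_\rho|^{2p}}{1+(y-x_\rho)^2}\bigg)^{1/(2p)}+\frac{L^2}{1+d}.
\]
Here we used H\"older's inequality and Lemma~\ref{major} for the zeros with $T<\gamma\le2T$, and $|b_\rho|\le\ell$ for the others. By the Cauchy--Schwarz inequality,
\begin{equation}\label{far}
\|h_2-h_0\|_p\ll\bigg(\frac1N\sum_{T<\gamma\le2T}|b_\rho|^{2p}\bigg)^{1/(2p)}+L^2T^{-1/p}.
\end{equation}
Selberg's density theorem~\cite{Se} (see~\cite[Theorem 9.19(C)]{Ti}) says that, uniformly for $\frac12\le\sigma\le1$, there are $O(T^{1-(\sigma-1/2)/4}\log T)$ zeros with $\beta>\sigma$ and $0<\gamma\le T$. With the symmetry of the zeros, it gives
\begin{equation}\label{Selberg}
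\sum_{T<\gamma\le2T}|b_\rho|^k\ll_kN\qquad(k>0).
\end{equation}

Now assume (ES) and (Z), fix a small $a$, and let $T\to\infty$. The proportion of zeros with $b_\rho\ne0$ tends to zero. So the right side of~\eqref{far} tends to zero, by~\eqref{Selberg} and the Cauchy--Schwarz inequality. For the same reason, $h_0$ vanishes outside a subset of $J$ whose relative measure tends to zero. Moreover
\[
h_0(y)\ll\Omega(y)\bigg(\frac1\alpha+\Big(\sum_{|x_\rho-y|\le1,\ d_\rho\le1}d_\rho^{-4p}\Big)^{1/(4p)}\bigg),
\]
so $\|h_0\|_{2p}\ll_a1$ by (Z) and Lemma~\ref{major}(iii). Hence $\|h_0\|_p\to0$. With~\eqref{h1}, this proves (b). \qed

\medskip
The same estimates yield a formula that we need in the next section.

\begin{lem}\label{local}
Unconditionally, for $y\in J$,
\[
F(y)=\sum_{|x_\rho-y|\le1}\frac1{z-z_\rho}+G(y),
\]
where $\limsup_{T\to\infty}\|G\|_p\ll_p1$ for each fixed $a\in(0,1]$ and $p>0$. The implied constant is independent of $a$.
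\end{lem}

\begin{proof}
Write $F=f+h_0+h_1+(h_2-h_0)$ and apply~\eqref{floc}, \eqref{h1}, \eqref{far} and~\eqref{Selberg}. The sum in~\eqref{floc} cancels the terms $1/(z-ix_\rho)$ of $h_0$, unless $y$ is within $1$ of an end of $J$. There both sums are $O(L/a)$, which contributes nothing in the limit.
\end{proof}

\section{Proof of Proposition~\ref{propN}}

We begin with (a). Given $k$, put $p=2k+2$. By (C$_{k+1}$), for each small fixed $a$ we have $\|F\|_p\ll_a1$ as $T\to\infty$. Divide $J$ into $8N$ closed intervals $I$ of length $\pi/4$, with midpoints $y_I$, and put
\[
Q_I(y)=\prod_{|x_\rho-y_I|\le2}(\alpha+iy-z_\rho),\qquad n_I=\deg Q_I,\qquad A_I=\int_I\Big|\frac{Q_I'}{Q_I}(y)\Big|^pdy .
\]
On $I$ we have $n_I\ll\Omega$ and $|Q_I'/Q_I|\le|F|+|G|+n_I$, by Lemmas~\ref{major} and~\ref{local}. Hence $\sum_IA_I\ll_aN$ for large $T$. In particular $Q_I$ has no root on $I$.

Suppose that $n_I\ge1$. Let $\delta_I$ be the distance from $I$ to the set of complex roots of $Q_I$, attained at $y_0\in I$ and a root $y_1$. We claim that
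\begin{equation}\label{delta}
\delta_I^{-1}\ll n_I^2(1+A_I)^{1/(p-1)} .
\end{equation}
This is clear if $4n_I^2\delta_I\ge\pi/4$. Otherwise choose an interval $I'\subset I$ of length $4n_I^2\delta_I$ that contains $y_0$. Suppose that $\int_{I'}|Q_I'/Q_I|\le1/2$. Then the polynomial $g=Q_I/Q_I(y_0)-1$ satisfies $|g|\le e^{1/2}-1<1$ on $I'$. Markov's inequality says that $\max_{I'}|h'|\le2n^2|I'|^{-1}\max_{I'}|h|$ for polynomials $h$ of degree at most $n$. It gives $|g^{(m)}(y_0)|\le(2\delta_I)^{-m}$ for all $m\ge1$. Since $g(y_0)=0$, Taylor's formula yields $1=|g(y_1)|\le e^{1/2}-1$, which is false. So $\int_{I'}|Q_I'/Q_I|>1/2$, and H\"older's inequality gives $A_I\gg|I'|^{1-p}$. This proves~\eqref{delta}.

Every zero with $d_\rho\le1$ occurs in $Q_I$ for an interval $I$ containing the point of $J$ nearest to $x_\rho$, and then $d_\rho\gg\delta_I$. As $k/(p-1)\le1/2$, the Cauchy--Schwarz inequality and Lemma~\ref{major}(iii) give
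\[
\sum_{d_\rho\le1}d_\rho^{-k}\ll\sum_In_I^{2k+1}(1+A_I)^{1/2}\ll_aN .
\]
This is (Z).

We turn to (b). Let the two values of $2K$ be $1<p<q$. For $\sigma\in\{p,q\}$ define a norm by
\[
\langle g\rangle_\sigma^\sigma=\frac{\alpha^{\sigma-1}}{c_\sigma N}\int_J|g(y)|^\sigma dy .
\]
The hypothesis is that $\langle F\rangle_\sigma=1+o(1)$ for both values of $\sigma$. Let $a$ be small, and put $r=a^{(p-1)/(2p)}$.

A \emph{cluster} is a nonempty set $C$ of entries of the list of zeros for which there is a centre $x_C\in[2\pi N+1,4\pi N-1]$ with
\[
|z_\rho-ix_C|\le2a^2\quad(\rho\in C),\qquad|z_\rho-ix_C|>3r\quad(\rho\notin C).
\]
Fix one centre for each cluster. Different clusters have centres more than $2r$ apart, and so are disjoint. Call $\rho$ \emph{stray} if it lies in no cluster, $|b_\rho|\le r$ and $\dist(x_\rho,J)\le1$. If $\rho$ is stray and $x_\rho$ is not within $1$ of an end of $J$, then
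\begin{equation}\label{stray}
|b_\rho|\in(a^2,4r]\quad\text{or}\quad|z_\rho-z_{\rho'}|\in(a^2,4r]\ \text{ for some zero }\rho' .
\end{equation}
Indeed, otherwise $x_\rho$ would be the centre of a cluster containing $\rho$.

Write $F=F_1+F_2+F_3$, where
\[
F_1(y)=\sum_{C:\ |x_C-y|\le r}\frac{|C|}{z-ix_C},\qquad F_2(y)=\sum_{\rho\text{ stray}:\ |x_\rho-y|\le r}\frac1{z-z_\rho}.
\]
For $\rho\in C$ we have $(z-z_\rho)^{-1}=(1+O(a))(z-ix_C)^{-1}$. Every term of the sum in Lemma~\ref{local} that is not represented in $F_1$ or $F_2$ is $O(1/r)$. Thus $F_3\ll|G|+\Omega/r+a|F_1|$. By Lemma~\ref{major} we have $\sum_C|C|^\sigma\ll N$, and since $r/a\to\infty$,
\[
\langle F_1\rangle_\sigma^\sigma=\frac1N\sum_C|C|^\sigma+o(1).
\]
As $a^{1-1/\sigma}\le r^2$, it follows that $\langle F_3\rangle_\sigma=o(1)$. A stray zero satisfies $|x_\rho-x_C|>2r$ for every $C$, so $F_1$ and $F_2$ have disjoint supports. We conclude that
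\begin{equation}\label{balance}
\frac1N\sum_C|C|^\sigma+\langle F_2\rangle_\sigma^\sigma=1+o(1)\qquad(\sigma=p,q).
\end{equation}

Put $\eta(a,T)=N^{-1}\sum_{\rho\text{ stray}}\Omega(x_\rho)$. The sum $F_2(y)$ has $O(\Omega(y))$ terms. So if $|F_2(y)|>\lambda$, some stray zero satisfies $|y-x_\rho|\ll\Omega(x_\rho)/\lambda$. The set of such $y$ therefore has measure $O(N\eta/\lambda)$. Splitting the integral according to whether $|F_2|\le V/\alpha$, we obtain for any $V>0$
\begin{equation}\label{interp}
\langle F_2\rangle_p^p\ll\eta V^{p-1}+V^{p-q}\langle F_2\rangle_q^q .
\end{equation}

We now find a scale $a$ at which $\eta$ is small. Let $0<\varepsilon<1$. Choose $V$ with $V^{p-q}\le\varepsilon$, and an integer $M\ge V^{p-1}/\varepsilon$. Choose $a_1>\dots>a_M$, with corresponding $r_1,\dots,r_M$, such that the intervals $(a_i^2,4r_i]$ are disjoint subsets of $(0,1]$. Take them so small that, at each $a_i$, the errors in~\eqref{balance} are at most $\varepsilon$ in absolute value for all large $T$.

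By~\eqref{stray}, a zero away from the ends of $J$ is stray for $O(\Omega(x_\rho))$ values of $i$. Hence, for large $T$,
\[
\sum_{i=1}^M\eta(a_i,T)\ll\frac1N\sum_{j=1}^N\Omega(x_j)^2+\frac{ML^2}N\ll1,
\]
with a constant independent of $M$. So for each large $T$ there is an $i$ with $\eta(a_i,T)\ll1/M$. At this $a_i$, \eqref{balance} and~\eqref{interp} give
\[
\sum_C|C|^p=(1+O(\varepsilon))N,\qquad\sum_C|C|^q\le(1+\varepsilon)N .
\]
Subtracting, we get $(2^{q-p}-1)\sum_{|C|\ge2}|C|^p\ll\varepsilon N$. Therefore all but $O(\varepsilon N)$ of the $N$ zeros form clusters of size one, and the numbers $x_\rho$ of these zeros are more than $r_M$ apart. Every pair counted by $R(r_M/2,T)$ thus contains one of the $O(\varepsilon N)$ remaining zeros. By Lemma~\ref{major} and the Cauchy--Schwarz inequality, $R(r_M/2,T)\ll\sqrt\varepsilon$ for all large $T$. This proves (ES). \qed

\section{Proof of Proposition~\ref{propP}}

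We start with $p=2$. Consider the pairs $(j,k)$ with $1\le j\le N$ and $k\ne j$. For fixed $v$, (PC) shows that the number with $|x_k-x_j|\le v$ is asymptotic to $N\int_{-v}^v\nu$ as $T\to\infty$. Indeed, $\ell/L\to1$, and only $O(L^2)$ of these pairs have $k\notin[1,N]$. By Lemma~\ref{major}, the number with $n<|x_k-x_j|\le n+1$ is
\[
\ll\int_J\Omega(y)\big(\Omega(y+n)+\Omega(y-n)\big)\,dy\ll N,
\]
uniformly in $n$. Hence
\[
\lim_{T\to\infty}P=\int_{\mathbb R}\frac{4a^2}{4a^2+u^2}\,\nu(u)\,du .
\]
Since $\int_{\mathbb R}u^{-2}\nu(u)\,du=1/6$ and $\alpha\coth\alpha=1+\alpha^2/3+O(\alpha^4)$, we get
\begin{equation}\label{ptwo}
P=\Big(\frac23+o(1)\Big)\alpha^2,\qquad\E(2)=\Big(\frac\pi{12}+o(1)\Big)\alpha^2 .
\end{equation}
As $c_2=\pi$, this is the assertion for $p=2$.

Next let $p\ge10$. Put
\[
\delta_j=\min\Big(1,\min_{k\ne j}|x_k-x_j|\Big),\qquad H_j=\Omega(x_j)/\delta_j\in[1,\infty].
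\]
If $H_j>\lambda\ge1$, then $\delta_j<\lambda^{-29/30}$ or $\Omega(x_j)>\lambda^{1/30}$. Since $\nu(u)\ll u^2$, (PC) and Lemma~\ref{major}(iii) give
\[
\limsup_{T\to\infty}\frac1N\#\{1\le j\le N:H_j>\lambda\}\ll\lambda^{-29/10}.
\]
Let $r=a^{3/4}$. Call $j\in[1,N]$ \emph{good} if $H_j\le1/(4r)$, and \emph{bad} otherwise. Note that $\frac34\cdot\frac{29}{10}>2$. By H\"older's inequality and by dyadic summation, respectively,
\begin{equation}\label{goodbad}
\frac1N\sum_{j\text{ bad}}\Omega(x_j)^k=o(\alpha^2)\quad(k\ge0\text{ fixed}),\qquad\limsup_{T\to\infty}\frac1N\sum_{j\text{ good}}H_j^2\ll1 .
\end{equation}
The intervals $|y-x_j|\le r$ with $j$ good are disjoint modulo $2\pi N$. By~\eqref{fpoint} and~\eqref{goodbad}, the rest of the period contributes
\[
\ll Nr^{1-p}+\alpha^{1-p}\sum_{j\text{ bad}}\Omega(x_j)^{p-1}=o(N\alpha^{3-p})
\]
to $\int_J|f|^p$. Here we used $(\alpha/r)^{p-1}\ll\alpha^{9/4}$.

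For good $j$, Lemma~\ref{major} gives
\[
X_j:=\sum_{k\ne j}\frac1{x_k-x_j}\ll H_j,\qquad Y_j:=\sum_{k\ne j}\frac1{(x_k-x_j)^2}\ll H_j^2 .
\]
Let $\xi=\alpha+iv$ with $|v|\le r$. For small $a$ we have $H_j|\xi|\le1/2$, and in particular $|\xi|\le\delta_j/2$. Expanding~\eqref{deff}, we find that
\[
\xi f(ix_j+\xi)=1+\epsilon,\qquad\epsilon=\big(-\tfrac12+iX_j\big)\xi+Y_j\xi^2+O(H_j^3|\xi|^3).
\]
For bounded $\epsilon$,
\[
|1+\epsilon|^p=1+p\Re\epsilon+\frac p2(\Im\epsilon)^2+\frac{p(p-1)}2(\Re\epsilon)^2+O(|\epsilon|^3).
\]
So, apart from terms that are odd in $v$, the quantity $|\xi f(ix_j+\xi)|^p$ equals
\[
1-\frac{p\alpha}2+pY_j(\alpha^2-v^2)+\frac p2\Big(X_j^2\alpha^2+\frac{v^2}4\Big)+\frac{p(p-1)}2\Big(\frac{\alpha^2}4+X_j^2v^2\Big)+O(H_j^3|\xi|^3).
\]
We multiply by $|\xi|^{-p}$, integrate over $|v|\le r$, and extend the integrals to $\mathbb R$. Since $\int_{\mathbb R}v^2|\xi|^{-p}dv=c_p\alpha^{3-p}/(p-3)$ and $H_jr\le1$, the result is
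\begin{multline*}
\frac{\alpha^{p-1}}{c_p}\int_{-r}^r|f(ix_j+\xi)|^pdv\\
=1-\frac{p\alpha}2+\frac{p\alpha^2}{p-3}\Big(\frac{(p-2)^2}8+(p-4)Y_j+(p-2)X_j^2\Big)+O(H_j^2\alpha^{9/4}).
\end{multline*}
Put $\mathcal X=N^{-1}\sum_{j\text{ good}}X_j^2$ and $\mathcal Y=N^{-1}\sum_{j\text{ good}}Y_j$. Summing over $j$ and using~\eqref{goodbad}, we obtain
\[
\frac{2\pi\alpha^{p-1}}{c_p}\,m_p=1-\frac{p\alpha}2+\frac{p\alpha^2}{p-3}\Big(\frac{(p-2)^2}8+(p-4)\mathcal Y+(p-2)\mathcal X\Big)+o(\alpha^2).
\]
The same calculation for $1/(e^\xi-1)$ gives this formula for $\phi_p(\alpha)$, with $1/12$ and $0$ in place of $\mathcal Y$ and $\mathcal X$.

The inner sum in the definition of $P$ is $4\alpha^2Y_j(1+O(\alpha^2/r^2))$ for good $j$, and $O(\Omega(x_j))$ for bad $j$. Hence $\mathcal Y=1/6+o(1)$, by~\eqref{ptwo} and~\eqref{goodbad}. Subtracting the two expansions and using~\eqref{excess}, we arrive at
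\begin{equation}\label{largep}
\frac{\E(p)}{\alpha^2}=\frac{c_p}p\cdot\frac{(p-4)/12+(p-2)\mathcal X}{p-3}+o(1)\qquad(p\ge10).
\end{equation}

It remains to evaluate $\mathcal X$ and to reach all $p>2$. Analytic continuation does both. Suppose that the proposition fails at some $p_0>2$. Then there are $a_n\to0$ and $T_n\to\infty$ along which $\E(p_0)/\alpha^2$ stays away from $c_{p_0}/(6p_0)$, and each $T_n$ may be taken as large as we please. By a diagonal choice, we can arrange that $\mathcal X$ is bounded along this sequence, and that the errors in~\eqref{ptwo}, and in~\eqref{largep} for every rational $p\ge10$, tend to zero.

The integral defining $\E(p)$ is holomorphic for $\Re p>0$. Since $D\ge0$, the first inequality in~\eqref{convex} gives
\[
|\E(p)|\le\E(\Re p)\le\max\big(\E(2),\E(p_1)\big)\qquad(2\le\Re p\le p_1).
\]
So along our sequence the functions $\E(p)/\alpha^2$ are locally uniformly bounded in $\Re p>2$. By Montel's theorem we may pass to a subsequence on which they converge to a holomorphic function there, and on which $\mathcal X$ tends to a limit $\mathcal X_0$. By~\eqref{largep} and the identity theorem, the limit function is
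\[
\frac{c_p}p\cdot\frac{(p-4)/12+(p-2)\mathcal X_0}{p-3}.
\]
It has no pole at $p=3$, and $c_3\ne0$, so $\mathcal X_0=1/12$. The limit function is therefore $c_p/(6p)$, contrary to the choice of the sequence. \qed

\begin{thebibliography}{99}

\bibitem{ABF} E. Abakumov, A. Borichev and K. Fedorovskiy, \emph{Chui's conjecture in Bergman spaces}, Math. Ann. \textbf{379} (2021), 1507--1532.

\bibitem{AW} M. Aizenman and S. Warzel, \emph{On the ubiquity of the Cauchy distribution in spectral problems}, Probab. Theory Related Fields \textbf{163} (2015), 61--87.

\bibitem{AF} L. Alp\"oge and R. Furman, \emph{More than two thirds of the zeta zeros are simple and on the critical line}, arXiv:2608.13637.

\bibitem{B+} E. C. Bailey, S. Bettin, G. Blower, J. B. Conrey, A. Prokhorov, M. O. Rubinstein and N. C. Snaith, \emph{Mixed moments of characteristic polynomials of random unitary matrices}, J. Math. Phys. \textbf{60} (2019), 083509.

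\bibitem{Be} E. Bezrukov, \emph{Proof of the generalized Chui conjecture}, arXiv:2609.03134.

\bibitem{CCCM} E. Carneiro, V. Chandee, A. Chirre and M. B. Milinovich, \emph{On Montgomery's pair correlation conjecture: a tale of three integrals}, J. Reine Angew. Math. \textbf{786} (2022), 205--243.

\bibitem{FGLL} D. W. Farmer, S. M. Gonek, Y. Lee and S. J. Lester, \emph{Mean values of $\zeta'/\zeta(s)$, correlations of zeros and the distribution of almost primes}, Q. J. Math. \textbf{64} (2013), 1057--1089.

\bibitem{Fu} A. Fujii, \emph{On the zeros of Dirichlet $L$-functions. I}, Trans. Amer. Math. Soc. \textbf{196} (1974), 225--235.

\bibitem{Ge} F. Ge, \emph{Mean values of the logarithmic derivative of the Riemann zeta-function near the critical line}, Mathematika \textbf{69} (2023), 562--572.

\bibitem{Ge2} F. Ge, \emph{Real moments of the logarithmic derivative of characteristic polynomials in random matrix ensembles}, arXiv:2304.02153.

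\bibitem{GGM} D. A. Goldston, S. M. Gonek and H. L. Montgomery, \emph{Mean values of the logarithmic derivative of the Riemann zeta-function with applications to primes in short intervals}, J. Reine Angew. Math. \textbf{537} (2001), 105--126.

\bibitem{GLSS} D. A. Goldston, J. Lee, J. Schettler and A. I. Suriajaya, \emph{Pair Correlation Conjecture for the zeros of the Riemann zeta-function I: simple and critical zeros}, arXiv:2503.15449.

\bibitem{Mo} H. L. Montgomery, \emph{The pair correlation of zeros of the zeta function}, Proc. Sympos. Pure Math. \textbf{24}, Amer. Math. Soc., 1973, 181--193.

\bibitem{Ra} M. Radziwi{\l}{\l}, \emph{Gaps between zeros of $\zeta(s)$ and the distribution of zeros of $\zeta'(s)$}, Adv. Math. \textbf{257} (2014), 6--24.

\bibitem{Se} A. Selberg, \emph{Contributions to the theory of the Riemann zeta-function}, Arch. Math. Naturvid. \textbf{48} (1946), 89--155.

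\bibitem{St} C. S. Stanton, \emph{Counting functions and majorization for Jensen measures}, Pacific J. Math. \textbf{125} (1986), 459--468.

\bibitem{Ti} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.

\bibitem{Ts} K.-M. Tsang, \emph{Some $\Omega$-theorems for the Riemann zeta-function}, Acta Arith. \textbf{46} (1986), 369--395.

\bibitem{Xu} Y. Xu, \emph{Simple zeros of the Riemann zeta-function: a local multiplicity test and long mixed moments}, arXiv:2611.34546.

\bibitem{Ye} T. Ye, \emph{The ratios conjecture for the Riemann zeta function}, arXiv:2612.38276.

\end{thebibliography}

\end{document}
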